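# Non-extremal Multi-centered Myers–Perry Black Holes in Five Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that 5D vacuum Einstein gravity admits equilibrium configurations of any number $N$ of non-extremal rotating black holes with $S^3$ horizons and asymptotically locally Euclidean (ALE) spatial sections. The metrics are given by a matrix formula whose constants satisfy finitely many algebraic equations. We solve these equations in two regimes. First, every collinear member of the extremal family of Tomizawa, Sakamoto and Suzuki, with arbitrary separations and spins, is a limit of regular solutions in which all $N$ horizons have positive temperature. Second, widely separated Myers–Perry black holes, which may have unequal masses and be far from extremality, form $3N$-parameter equilibrium families governed by an explicit force law. The solutions are analytic on and outside the horizons, and their exteriors contain no conical singularities, Dirac–Misner strings or closed timelike curves. The construction also allows lens-space horizons and Kaluza–Klein asymptotics. As an application, we obtain binaries whose two horizons have the same temperature and the same angular velocities.

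## I. Introduction

In four dimensions, equilibrium between black holes is closely tied to extremality. The Israel–Khan and double-Kerr metrics [1] need struts. Han, Khuri, Weinstein and Xiong recently showed that struts are unavoidable for asymptotically flat, stationary, axisymmetric vacuum configurations, and that in Einstein–Maxwell theory only the Majumdar–Papapetrou solutions escape them [2].

Kaluza–Klein theory offers more possibilities. Clément's solutions with a flat 3D base [3] include regular superpositions of dyonic black holes [4–6], now known even with non-aligned spins [7]. All of these are extremal. Chen and Teo found a balanced non-extremal pair, one electric and one magnetic, which lifts to a black ring around a black hole [8].

In 5D vacuum gravity, non-extremal equilibria are known when black rings are present [9], and for black holes held apart by bubbles on which a Kaluza–Klein circle pinches off [10]. The known asymptotically flat solutions with several $S^3$ horizons have conical singularities [11]. Chen and Teo placed one rotating black hole on the Eguchi–Hanson instanton, and left open the existence of several black holes on this space or on multi-Taub–NUT space [12]. Khuri, Weinstein and Yamada constructed ALE solutions with any number of non-degenerate horizons, but their method does not remove the conical singularities between horizons [13]. Regular ALE solutions with $N$ spherical horizons were finally found by Tomizawa, Sakamoto and Suzuki [14]. Their black holes are all extremal and share a single mass parameter.

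In this paper we remove both restrictions for collinear configurations. We show that each collinear solution of Ref. [14] can be deformed to positive temperature at all its horizons. We also construct equilibria far from extremality, with $3N$ parameters, which is the number carried by $N$ isolated Myers–Perry black holes. To our knowledge these are the first regular ALE vacuum solutions with several non-degenerate spherical horizons. The proofs also cover the lens-space horizons proposed in Ref. [14], and Kaluza–Klein asymptotics. In the latter case they give any number of balanced non-extremal black holes in asymptotically flat 4D Einstein–Maxwell–dilaton theory.

Section II sets up the sigma model and solves it by a matrix formula. Section III chooses the constants, derives the balance condition and states the two main results. Section IV proves regularity and causality. Section V treats the binary, and Section VI summarizes.

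## II. Non-linear sigma model in 5D Einstein gravity with three commuting Killing vectors

### A. Field equations

Let $\psi$ and $\phi$ have independent periods $4\pi$ and $2\pi$. For a constant $c$, put $x^0=t-c\psi$ and $x^1=\psi$, and write
$$
ds^2=\lambda_{ab}(dx^a+\omega^a d\phi)(dx^b+\omega^b d\phi)+H\left[\gamma(d\rho^2+dz^2)+\rho^2d\phi^2\right],\tag{1}
$$
where $a,b=0,1$ and $\det\lambda=-1/H$. Maison's matrix $\chi_{AB}$ ($A,B=0,1,2$) is symmetric and unimodular [15]. In the conventions of Ref. [14],
$$
H=-\chi_{22},\qquad \lambda_{ab}=\chi_{ab}+\chi_{a2}\chi_{b2}/H,\qquad \lambda^{ab}=(\chi^{-1})^{ab}.\tag{2}
$$
With $J=\chi^{-1}d\chi$ and $\partial=\partial_\rho+\mathrm i\partial_z$, the vacuum equations are
$$
\begin{gathered}
\partial_\rho(\rho J_\rho)+\partial_z(\rho J_z)=0,\qquad \partial\ln\gamma=\frac\rho4\,{\rm tr}\,(\chi^{-1}\partial\chi)^2,\\
\partial_z\omega^a=\rho (J_\rho)^a{}_2,\qquad \partial_\rho\omega^a=-\rho (J_z)^a{}_2 .
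\end{gathered}\tag{3}
$$
At infinity we require $\chi\to\eta$, where
$$
\eta=\begin{pmatrix}-1&0&0\\0&0&-1\\0&-1&-h\end{pmatrix},\qquad h\ge0,\qquad c^2h<1.\tag{4}
$$
The value $h=0$ gives ALE asymptotics, and $h>0$ gives Kaluza–Klein asymptotics.

### B. Coset matrix

Equip $\mathbb R^{2N}$ with a non-degenerate symmetric form $\langle\,,\rangle$, and write $u^\dagger=\langle u,\cdot\rangle$. Choose a self-adjoint operator $W$ and three vectors $u_A$, which form the columns of a matrix $U$. Put $u^A=(\eta^{-1})^{AB}u_B$ and
$$
Q=-U\eta^{-1}U^\dagger=u_0u_0^\dagger+u_1u_2^\dagger+u_2u_1^\dagger-h\,u_1u_1^\dagger,\qquad W'=W+Q.\tag{5}
$$
We call these data *admissible* if $W$ and $W'$ have the same eigenvalues $z_i\pm\sigma_i$, where $z_1<\dots<z_N$, $\sigma_i\ge0$, and the intervals $[z_i-\sigma_i,z_i+\sigma_i]$ are disjoint. These intervals will be the horizon rods. Around each one, define $r_i\ge\sigma_i$ and $|y_i|\le1$ by
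$$
\rho^2=(r_i^2-\sigma_i^2)(1-y_i^2),\qquad z-z_i=r_iy_i.\tag{6}
$$
Let $\Pi_i$ be the rank-two spectral projector of $W$ for $z_i\pm\sigma_i$. Then
$$
R:=\sqrt{\rho^2+(z-W)^2}=\sum_i\left[r_i-y_i(W-z_i)\right]\Pi_i ,\tag{7}
$$
also when $W$ has Jordan blocks. Define $\Pi_i'$ and $R'$ from $W'$ in the same way, and set
$$
\begin{gathered}
\alpha=R+(z-W),\qquad \beta=R'-(z-W'),\qquad \bar\alpha=\rho^2\alpha^{-1},\qquad\bar\beta=\rho^2\beta^{-1},\\
\Gamma=\alpha+\beta=R+R'+Q,\qquad \bar\Gamma=\bar\alpha+\bar\beta=R+R'-Q,\qquad Y=\beta\Gamma^{-1}.
\end{gathered}\tag{8}
$$

**Lemma 1.** For admissible data, Eqs. (3) are solved by
$$
\chi=\eta+2U^\dagger\Gamma^{-1}U,\qquad \omega^a=2\langle u^a,Yu_2\rangle,\qquad \gamma=\frac{\det\Gamma}{\det 2R}.\tag{9}
$$

This is a soliton solution in the sense of Refs. [16,17], with monodromy matrix $\eta+U^\dagger(w-W)^{-1}U$. Related matrix formulas appear in Ref. [18], and the pair $(W,W')$ is borrowed from the factorization theory of Ref. [19]. Monodromy matrices of 5D black holes are studied in Ref. [20]. We claim no novelty for the local solution, but we verify it, since this form remains valid in the extremal limit.

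*Proof.* From $\bar\Gamma=\rho^2(\alpha^{-1}+\beta^{-1})$ we get
$$
\rho^2\bar\Gamma^{-1}=\alpha\Gamma^{-1}\beta=\beta\Gamma^{-1}\alpha,\qquad Y=\bar\Gamma^{-1}\bar\alpha,\qquad 1-Y=\bar\Gamma^{-1}\bar\beta.\tag{10}
$$
Admissibility gives $\det\alpha\det\beta=\rho^{4N}$, so $\det\bar\Gamma=\det\Gamma$. Since $\bar\Gamma-\Gamma=2U\eta^{-1}U^\dagger$, we have $\det\chi=\det\bar\Gamma/\det\Gamma=1$ and
$$
\chi^{-1}=\eta^{-1}-2\eta^{-1}U^\dagger\bar\Gamma^{-1}U\eta^{-1},\qquad J=-2\eta^{-1}U^\dagger\bar\Gamma^{-1}d\Gamma\,\Gamma^{-1}U.\tag{11}
$$
By (10), $dY=\bar\Gamma^{-1}(\bar\beta\,d\beta-\bar\alpha\,d\alpha)\Gamma^{-1}$. Inserting $d\alpha=(\rho\,d\rho+\alpha\,dz)R^{-1}$ and $d\beta=(\rho\,d\rho-\beta\,dz)R'^{-1}$ gives
$$
\partial_zY=-\rho\bar\Gamma^{-1}(\partial_\rho\Gamma)\Gamma^{-1},\qquad \partial_\rho Y=\rho\bar\Gamma^{-1}(\partial_z\Gamma)\Gamma^{-1}.
$$
Hence $2\eta^{-1}U^\dagger YU$ has $z$-derivative $\rho J_\rho$ and $\rho$-derivative $-\rho J_z$. This proves the equations for $\chi$ and $\omega^a$.

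For $\gamma$, put $X=\rho(\alpha+\mathrm i\rho)^{-1}$, $X'=\rho(\beta-\mathrm i\rho)^{-1}$, $S=X+X'$ and $\tilde X=S^{-1}X'S$. Then $\partial R=2X+\mathrm i$ and $\partial R'=2X'-\mathrm i$, so $\partial\Gamma=\partial\bar\Gamma=2S$. Moreover,
$$
\begin{aligned}
\rho R^{-1}\partial R&=2X(X+\mathrm i),& \rho R'^{-1}\partial R'&=2X'(X'-\mathrm i),\\
\rho\Gamma^{-1}S&=X\tilde X,& \rho\bar\Gamma^{-1}S&=(X+\mathrm i)(\tilde X-\mathrm i).
\end{aligned}
$$
Differentiating $\gamma^2=\det\Gamma\det\bar\Gamma/(\det2R\,\det2R')$ yields
$$
\rho\,\partial\ln\gamma={\rm tr}\left[X\tilde X+(X+\mathrm i)(\tilde X-\mathrm i)-X(X+\mathrm i)-\tilde X(\tilde X-\mathrm i)\right]={\rm tr}\,(\mathrm iX-\mathrm i\tilde X-1)^2 .
$$
By (11), $\frac{\rho^2}4{\rm tr}(\chi^{-1}\partial\chi)^2={\rm tr}[\rho(\Gamma^{-1}-\bar\Gamma^{-1})S]^2$, which is the same expression. ∎

### C. Rod structure

The matrix $\chi$ can have poles at points where the 5D metric is regular. We therefore work with
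$$
D=H\det\Gamma,\qquad P=\rho^2\lambda^{ab}\,\partial_a\otimes\partial_b+H^{-1}\ell\otimes\ell,\qquad \ell=\partial_\phi-\omega^a\partial_a.\tag{12}
$$
The inverse metric is $P/\rho^2+g_{\rho\rho}^{-1}(\partial_\rho^2+\partial_z^2)$, with $g_{\rho\rho}=D/\det2R$ and $\det P=-\rho^4$.

**Lemma 2.** (i) $D$ and $DP$ are polynomials in $\rho^2$ and the entries of $\alpha$, $\beta$ and $U$.

(ii) On an interval of $\rho=0$ containing no eigenvalue, let $\Pi$ and $\Pi'$ be the spectral projectors of $W$ and $W'$ for the eigenvalues above $z$. Then
$$
\gamma=\det(1-\Pi+\Pi').\tag{13}
$$
If $\gamma\ne0$, then $Y$ is the projector onto ${\rm ran}\,\Pi'$ along $\ker\Pi$, and $g_{\rho\rho}P=\gamma\,\ell\otimes\ell$. If all $\sigma_i>0$, then $g_{\rho\rho}P$ is constant and of rank at most one on the interval, even when $\gamma=0$.

*Proof.* (i) By (10) and (11),
$$
\rho^2\lambda^{ab}=\rho^2(\eta^{-1})^{ab}-2\langle u^a,\beta u^b\rangle+2\langle\beta u^a,\Gamma^{-1}\beta u^b\rangle .
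$$
The only terms of $HP$ quadratic in $\Gamma^{-1}$ are therefore
$$
4\langle\beta u^a,\Gamma^{-1}u_2\rangle\langle u_2,\Gamma^{-1}\beta u^b\rangle-4\langle u_2,\Gamma^{-1}u_2\rangle\langle\beta u^a,\Gamma^{-1}\beta u^b\rangle .
$$
This is a combination of $2\times2$ minors of $\Gamma^{-1}$. By Jacobi's identity it becomes polynomial after multiplication by $\det\Gamma$.

(ii) On the interval, $\alpha=2(z-W)(1-\Pi)$ and $\beta=2(W'-z)\Pi'$. Consider the external direct sum $\ker\Pi\oplus{\rm ran}\,\Pi'$, of dimension $2N$. The operator $\Gamma$ is the composition of three maps: $v\mapsto((1-\Pi)v,\Pi'v)$, then $2(z-W)\oplus2(W'-z)$, then addition. The middle map has determinant $\det2R$, which gives (13). If $\gamma\neq0$, the factorization identifies $Y$. It also gives $\alpha\Gamma^{-1}\beta=(1-Y)\beta=0$, so $\rho^2\lambda^{ab}=0$.

This argument did not use $W'=W+Q$. If $\gamma=0$, we may therefore replace $W'$ by $OW'O^{-1}$, with $O$ an isometry close to $1$. For simple spectra, some $O\in SO(2N,\mathbb C)$ conjugates $W'$ to $W$. The determinant (13) is thus a nonzero holomorphic function of $O$, and it is nonzero for real $O$ arbitrarily close to $1$. The last claim follows by letting $O\to1$ and using (i). ∎

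Let $\Sigma_k$ ($k=0,\dots,N$) be the axis segment between the $k$-th and $(k+1)$-th horizon rods, with $\Sigma_0$ and $\Sigma_N$ semi-infinite. Fix positive integers $n_i$ and put $N_k=\sum_{i>k}n_i$. We impose
$$
(\omega^0,\omega^1)=2N_k(-c,1)\quad\text{on }\Sigma_k,\tag{14}
$$
$$
\gamma=1\quad\text{on }\Sigma_k.\tag{15}
$$
Equation (14) says that the rod vector is $\ell_k=\partial_\phi-2N_k\partial_\psi$, which has closed orbits and no time component. Equation (15) is the balance condition. Both hold automatically on $\Sigma_N$, and (15) also holds on $\Sigma_0$.

## III. From one Myers–Perry black hole to non-extremal multi-black holes

### A. Myers–Perry black hole

On $\mathbb R^2$ take $\langle x,x'\rangle=x_1x_2'+x_2x_1'$. Given real numbers $p,q,\delta,e,j$, put $m=p+q\delta$ and $\bar e=m^2-q^2e/4$, and define
$$
\begin{gathered}
v_0=\left(p+\tfrac{q\delta}2,\ \delta\right),\qquad v_1=\left(\tfrac q4(e+\delta^2)-m\delta,\ \tfrac12(e-\delta^2)\right),\qquad v_2=\left(-\tfrac q2,\ 1\right),\\
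w=-\begin{pmatrix}0&(\frac12+j)\bar e\\(\frac12-j)e&0\end{pmatrix}.
\end{gathered}\tag{16}
$$
Direct multiplication gives
$$
\begin{gathered}
Q_0:=v_0v_0^\dagger+v_1v_2^\dagger+v_2v_1^\dagger=\begin{pmatrix}0&\bar e\\ e&0\end{pmatrix},\qquad w^2=(w+Q_0)^2=\left(\tfrac14-j^2\right)s,\\
\langle v_2,v_2\rangle=-q,\qquad \langle v_0,v_2\rangle=p,\qquad \langle v_0,v_0\rangle=-2\langle v_1,v_2\rangle=\mu,
\end{gathered}\tag{17}
$$
where $s=e\bar e$ and $\mu=\delta(2p+q\delta)$.

Now take $N=1$, $h=c=0$, $W=w$ and $u_A=v_A$, with
$$
p=0,\qquad q=1,\qquad e=2m(m-a_-),\qquad j=\frac{a_+}{2m},\qquad |a_\pm|<m.\tag{18}
$$
Then $\mu=m^2$, $s=m^2(m^2-a_-^2)$ and $4\sigma^2=(m^2-a_-^2)(m^2-a_+^2)$. The matrix $\Gamma$ has diagonal entries $2r$ and off-diagonal entries $(1+2jy)\bar e$ and $(1-2jy)e$. Equation (9) gives
$$
\begin{gathered}
\det\Gamma=4r^2-(m^2-a_-^2)(m^2-a_+^2y^2),\qquad D=4r+2m^2+2a_-a_+y,\\
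\lambda_{00}=-1+\frac{4m^2}D,\qquad \lambda_{01}=-\frac{2m^2(a_--a_+y)}D,\\
\omega^0=\frac{m^2a_+(1-y^2)(2r+m^2-a_-^2)}{\det\Gamma},\qquad
\omega^1=1-y+\frac{a_+(1-y^2)\left[2a_-r-a_+(m^2-a_-^2)y\right]}{\det\Gamma}.
\end{gathered}\tag{19}
$$
This is the Myers–Perry metric [21] with mass parameter $4m^2$ and rotation parameters $a_+\pm a_-$. The Boyer–Lindquist coordinates are $\bar r^2=4r+2m^2-a_-^2-a_+^2$, $\cos2\bar\theta=y$, $\phi_1=\phi+\psi/2$ and $\phi_2=-\psi/2$. For $r\ge\sigma$ we have $D>0$ and
$$
(r^2-\sigma^2)g^{tt}=-(r^2-\sigma^2)-\frac{m^2\left[(2r+m^2)^2-a_-^2a_+^2\right]}{D}<0.\tag{20}
$$
Write $a_\pm=m\sin\vartheta_\pm$ with $|\vartheta_\pm|<\pi/2$. The horizon generator $\xi$ and surface gravity $\kappa$ satisfy
$$
\xi/\kappa=m(\sec\vartheta_-+\sec\vartheta_+)\,\partial_t+\tan\vartheta_-\,\partial_\psi+\tfrac12\tan\vartheta_+\,(\ell_0+\ell_1).\tag{21}
$$

Multiplying $w$ by an integer $n$ and $v_A$ by $\sqrt n$ replaces $\chi(r,y)$ by $\chi(r/n,y)$ and $\omega^a(r,y)$ by $n\omega^a(r/n,y)$. The result is the $\mathbb Z_n$ quotient of the same black hole, with all lengths multiplied by $n$.

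### B. Multi-centered solutions

Take $N$ orthogonal copies of (16), with common $p,q$ and individual $\delta_i,e_i,j_i$, and assume $\bar e_i\neq0$. Let $\mathbf k=(1,0)$, and let $E_{12},E_{21}$ be the elementary $2\times2$ matrices. With a small parameter $\epsilon$ and $4N$ unknown corrections $x^i_0,\dots,x^i_3$, set
$$
\begin{gathered}
W=\bigoplus_i\left[z_i+\epsilon n_i(w_i+x_3^iE_{21})\right],\qquad \hat u_A=\bigoplus_i\sqrt{n_i}\,(v_A^i+x_A^i\mathbf k),\\
u_0=\sqrt\epsilon\,\hat u_0,\qquad u_1=\epsilon\sqrt q\,\hat u_1,\qquad u_2=\hat u_2/\sqrt q,\qquad c=p\sqrt{\epsilon/q}.
\end{gathered}\tag{22}
$$
Then $Q=\epsilon\hat Q$, where
$$
\hat Q=\hat u_0\hat u_0^\dagger+\hat u_1\hat u_2^\dagger+\hat u_2\hat u_1^\dagger-\epsilon qh\,\hat u_1\hat u_1^\dagger .
$$
Thus $W'$ is an analytic perturbation of $\bigoplus_iz_i$, even at $q=0$. The projectors $\Pi_i'$ and the values $Y_k$ of $Y$ on $\Sigma_k$ are analytic in all the variables.

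Equality of the spectra and condition (14) amount to $4N$ equations:
$$
\begin{gathered}
\epsilon^{-1}{\rm tr}\left[\Pi_i'(W'-z_i)\right]=0,\qquad \epsilon^{-2}{\rm tr}\left[\Pi_i'(W'-z_i)^2-\Pi_i(W-z_i)^2\right]=0,\\
\langle\hat u_0,Y_k\hat u_2\rangle=pN_k,\qquad \langle\hat u_2-\epsilon qh\,\hat u_1,Y_k\hat u_2\rangle=-qN_k ,
\end{gathered}\tag{23}
$$
for $1\le i\le N$ and $0\le k<N$. They are analytic at $\epsilon=0$. There $Y_k=\sum_{i>k}\Pi_i$, and after taking differences in $k$ they decouple into four equations per block. Up to positive factors, these fix $\langle v_2,v_2\rangle$, $\langle v_0,v_2\rangle$, ${\rm tr}\,Q_0$ and ${\rm tr}(2wQ_0+Q_0^2)$, evaluated on the corrected data, at the values $-q$, $p$, $0$ and $0$.

By (17), $x=0$ is a solution. The Jacobian with respect to $(x_2,x_0,x_1,x_3)$ is triangular, with diagonal $(2,1,2,2\bar e_i)$. The implicit function theorem therefore gives a unique small solution $x=O(\epsilon)$, analytic in all parameters. The rod lengths obey
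$$
\sigma_i^2=\epsilon^2n_i^2\left[\left(\tfrac14-j_i^2\right)s_i+O(\epsilon)\right].\tag{24}
$$
For $s_i>0$, $|j_i|<1/2$ and small $\epsilon>0$, the data are admissible with all $\sigma_i>0$.

### C. Balance condition

On $\Sigma_k$, the difference $\Pi'-\Pi$ is traceless and $O(\epsilon)$. To first order its only nonzero blocks are $\epsilon\hat Q_{il}/(z_l-z_i)$ and $\epsilon\hat Q_{li}/(z_l-z_i)$, with $i\le k<l$. Equation (13) gives
$$
\ln\gamma=-\epsilon^2\sum_{i\le k<l}\frac{{\rm tr}(\hat Q_{il}\hat Q_{li})}{(z_l-z_i)^2}+O(\epsilon^3).
$$
At $\epsilon=0$ the trace equals $n_in_lB(G^i,G^l)$. Here $G^i_{AB}=\langle v^i_A,v^i_B\rangle$, and $B$ is the symmetric bilinear form with
$$
B(G,G)=G_{00}^2+4G_{01}G_{02}+2G_{12}^2+2G_{11}G_{22}.
$$
By (17), $B(G^i,G^i)={\rm tr}\,Q_0^2=2s_i$. The difference $G^i-G^l$ has vanishing $02$ and $22$ entries, so its $B$-square is $\frac32(\mu_i-\mu_l)^2$. Polarization now gives
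$$
-\epsilon^{-2}\ln\gamma\big|_{\Sigma_k}=F_k+O(\epsilon),\qquad
F_k=\sum_{i\le k<l}\frac{n_in_l}{(z_l-z_i)^2}\left[s_i+s_l-\frac34(\mu_i-\mu_l)^2\right].\tag{25}
$$
The left side is analytic at $\epsilon=0$. Thus non-extremality attracts and a difference of masses repels. In Ref. [14] both effects vanish. We will cancel one against the other.

We call a solution a *regular non-extremal $N$-black-hole solution* if it has the following properties.

- The exterior is $\mathbb R$ times a circle bundle over $\mathbb R^3$ minus $N$ balls. The metric is analytic there, including on the axes.
- It extends analytically through $N$ bifurcate Killing horizons with $\kappa_i>0$ and cross sections $L(n_i;1)$. These are spheres when $n_i=1$.
- The function $t$ has timelike gradient throughout the exterior, so there are no closed timelike curves (CTCs).
- It approaches $\mathbb R\times\mathbb R^4/\mathbb Z_{N_0}$ if $h=0$, and has Kaluza–Klein asymptotics if $h>0$.

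The extremal metrics that we will deform are
$$
ds^2=\frac{H_-}{H_+}\left[d\psi+\omega^1d\phi+\frac{2ch-c^3(f^2-2g)}{2H_-}(dt+\omega^td\phi)\right]^2-\frac{(dt+\omega^td\phi)^2}{H_-}+H_+\,d\mathbf x\cdot d\mathbf x,\tag{26}
$$
where, with $\sigma_i=0$ in (6),
$$
\begin{gathered}
f=\sum_i\frac{n_i}{r_i},\qquad g=\sum_i\frac{n_i^2j_iy_i}{r_i^2},\qquad H_+=h+f+c^2\left(\tfrac12f^2+g\right),\qquad H_-=(1+c^2f)^2-c^2H_+,\\
\omega^t=c^3\sum_i\frac{n_i^2j_i(1-y_i^2)}{r_i},\qquad \omega^1=\sum_in_i(1-y_i)+\frac{\omega^t}c .
\end{gathered}\tag{27}
$$
For $h=0$ and $n_i=1$ this is the solution of Ref. [14] with centers on the $z$-axis. Their $a_-$ is our $c$, and their $\psi$ is our $\psi+N\phi$.

**Theorem 1.** Let $N\ge2$. Choose any $z_1<\dots<z_N$, positive integers $n_i$, spins $|j_i|<1/2$, and constants $c>0$ and $0\le h<c^{-2}$. Then (26) is the $\epsilon\to0$ limit of a family of regular non-extremal $N$-black-hole solutions. Away from the centers, the family is analytic in $\epsilon$.

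**Theorem 2.** Let $N\ge2$ and $h\ge0$, and fix positive integers $n_i$. Suppose the positions $z_i$ and the Myers–Perry parameters $|a_{\pm i}|<m_i$ satisfy $F_1=\dots=F_{N-1}=0$, with $\mu_i=m_i^2$ and $s_i=m_i^2(m_i^2-a_{-i}^2)$. Suppose also that the differentials $dF_k$ are independent there.

Then for every small $\epsilon>0$ there is a regular non-extremal $N$-black-hole solution, belonging to a $3N$-parameter family of such solutions. As $\epsilon\to0$, its $i$-th black hole, with lengths divided by $n_i\sqrt\epsilon$, converges to the $\mathbb Z_{n_i}$ quotient of the prescribed Myers–Perry black hole. Parameters satisfying the hypotheses exist for every $N$ and all $n_i$.

We solve (15) for both families now, and prove the remaining statements in Section IV.

*Balance for Theorem 1.* Take $p=c$ and $q=\epsilon$. At $\epsilon=0$ we have $\bar e_i=c^2$ and
$$
F_k=c^2\sum_{i\le k<l}\frac{n_in_l}{(z_l-z_i)^2}\left[e_i+e_l-3(\delta_i-\delta_l)^2\right].
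$$
Every bracket vanishes at the point $\delta_1=1$, $e_1=3$, $\delta_l=e_l=0$ ($l\ge2$). At this point, for $l\geq2$,
$$
\frac{\partial F_k}{\partial\delta_l}=\begin{cases}6c^2n_1n_l/(z_l-z_1)^2,&l>k,\\0,&l\le k.\end{cases}
$$
This matrix is triangular and invertible, whatever the positions are. Hence (15) can be solved for $\delta_2,\dots,\delta_N$ as analytic functions of $(\epsilon,e_2,\dots,e_N)$ near zero. We fix small positive values of $e_2,\dots,e_N$. By (24), all $\sigma_i$ are then positive for small $\epsilon>0$.

*Balance for Theorem 2.* Use (18) in every block. By (25) and the independence of the $dF_k$, the implicit function theorem solves (15) for small $\epsilon$.

To find parameters satisfying the hypotheses, choose any $s_i>0$ and minimize
$$
\sum_{i<l}n_in_l\left[\frac{s_i+s_l}{z_l-z_i}+\frac34(z_l-z_i)\right]
$$
over the gaps $z_{k+1}-z_k>0$. A minimum exists because the function diverges when a gap tends to $0$ or $\infty$. Put $\mu_i=\mu_0+z_i$, with $\mu_0$ so large that $\mu_i>\sqrt{s_i}$. The derivative with respect to the $k$-th gap is then $-F_k$, so $F_k=0$.

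We have $a_{-i}^2=\mu_i-s_i/\mu_i\in(0,\mu_i)$, so $(\mu_i,s_i)$ are valid local coordinates. The Jacobian of the $F_k$ with respect to the differences $\mu_{k+1}-\mu_k$, at fixed $s_i$ and $z_i$, has the quadratic form
$$
-\frac32\sum_{i<l}\frac{n_in_l(\mu_l-\mu_i)}{(z_l-z_i)^2}\,(\nu_i+\dots+\nu_{l-1})^2 .
$$
This is negative definite in $\nu\in\mathbb R^{N-1}$, so the $dF_k$ are independent. The $a_{+i}$ are unrestricted in $(-m_i,m_i)$.

## IV. Properties of the multi-black hole solutions

We first show that admissible data with $\sigma_i>0$ satisfying (14) and (15) give a regular solution, provided that
$$
\begin{gathered}
D>0\ \text{ for all }\rho\ge0,\\
g^{tt}<0\ \text{ off the horizon rods},\qquad (r_i^2-\sigma_i^2)g^{tt}<0\ \text{ on the $i$-th horizon rod}.
\end{gathered}\tag{28}
$$
We then prove (28) for the two families. Note that $P^{tt}$ vanishes on every $\Sigma_k$, by (14) and Lemma 2. Hence $g^{tt}=P^{tt}/\rho^2$ and $(r_i^2-\sigma_i^2)g^{tt}=P^{tt}/(1-y_i^2)$ have no poles on the axes.

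### A. Axes and near-horizon geometry

By (7) and Lemma 2(i), $D$ and $DP$ are analytic in $(\rho^2,z)$ away from the horizon rods, and analytic in $(r_i,y_i)$ near the $i$-th rod. Since $D>0$, the same holds for $P$. For $\rho>0$ the metric is therefore analytic and non-degenerate.

On $\Sigma_k$ we have $g_{\rho\rho}P=\ell_k\otimes\ell_k$. Near this segment the inverse metric is
$$
g_{\rho\rho}^{-1}\left(\partial_\rho^2+\rho^{-2}\ell_k^2+\partial_z^2+C\right),
$$
where $C$ is quadratic in the Killing vectors and has analytic coefficients. The vector $\ell_k$ generates a circle of period $2\pi$, so this tensor is analytic in Cartesian coordinates on the transverse plane. It is non-degenerate because $\sqrt{-\det g}=\rho\,g_{\rho\rho}$. There are thus no conical singularities or Dirac–Misner strings.

On the $i$-th horizon rod, $g_{\rho\rho}P$ is constant and of rank at most one, and its $tt$ component is negative by (28). Therefore
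$$
g_{\rho\rho}P=-\xi_i\otimes\xi_i/\kappa_i^2,\qquad \xi_i=\partial_t+\Omega_{\psi i}\partial_\psi+\Omega_{\phi i}\partial_\phi,\qquad\kappa_i>0.\tag{29}
$$
Drop the index on $r,y,\sigma,\xi,\kappa$. The function
$$
K=(r^2-\sigma^2y^2)g_{\rho\rho}=\frac{D}{4\prod_{l\ne i}4(r_l^2-\sigma_l^2y_l^2)}
$$
is analytic and positive, including at the poles. The analytic tensor
$$
KP-\tfrac12(r^2-\sigma^2)\left[(1+y)\ell_i^2+(1-y)\ell_{i-1}^2\right]+\sigma^2(1-y^2)\,\xi^2/\kappa^2
$$
vanishes on $y=\pm1$ and on $r=\sigma$. It therefore equals $\rho^2C$ with $C$ analytic, and $K$ times the inverse metric is
$$
\left[(r^2-\sigma^2)\partial_r^2-\frac{\sigma^2\,\xi^2}{\kappa^2(r^2-\sigma^2)}\right]+\left[(1-y^2)\partial_y^2+\frac{\ell_i^2}{2(1-y)}+\frac{\ell_{i-1}^2}{2(1+y)}\right]+C.\tag{30}
$$

In co-rotating angles, the first bracket is the inverse of a 2D black hole metric with surface gravity $\kappa$. The second is the inverse of a round metric on $L(n_i;1)$, because $\ell_i-\ell_{i-1}=2n_i\partial_\psi$. The functions $r,y$ and the Killing vectors are analytic on the product of the Kruskal extension with this lens space, so (30) is analytic there as well.

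In the coordinates $(t,\psi,\phi,r,y)$ the volume density of the metric is $K$, while that of the product is constant. The extension is therefore non-degenerate, and $r=\sigma$ is a bifurcate Killing horizon. Lemma 1 gives the vacuum equations near infinity, and analyticity gives them everywhere.

### B. Asymptotic structure

Put $\rho=r\sin\theta$ and $z=r\cos\theta$. The matrices $\Gamma/r$, $\bar\Gamma/r$ and $\beta/r$ are analytic in $(1/r,\cos\theta)$ and in the data. Their limits at infinity are $2$, $2$ and $1-\cos\theta$. Condition (14) on $\Sigma_0$ and $\Sigma_N$ then gives
$$
(\omega^0,\omega^1)=N_0(1-\cos\theta)(-c,1)+O(r^{-1}\sin^2\theta).
$$
Also $\gamma=1+O(r^{-1}\sin^2\theta)$ and $g^{tt}=-1+c^2h+O(r^{-1})$. Write $\varsigma=d\psi+N_0(1-\cos\theta)d\phi$.

For $h=0$, Eq. (14) says $\langle u_2,u_2\rangle=-N_0$ and $\langle u_0,u_2\rangle=cN_0$. Hence $H\simeq N_0/r$, $\lambda_{00}\to-1$, $\lambda_{01}\to-c$ and $\lambda_{11}=r/N_0+O(1)$. With $\tilde r=2\sqrt{N_0r}$,
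$$
ds^2=-dt^2+d\tilde r^2+\frac{\tilde r^2}4\left[\frac{\varsigma^2}{N_0^2}+d\theta^2+\sin^2\theta\,d\phi^2\right]+O(\tilde r^{-2}).\tag{31}
$$
For $h>0$,
$$
ds^2=-(dt-c\varsigma)^2+h^{-1}\varsigma^2+h\,d\mathbf x\cdot d\mathbf x+O(r^{-1}).\tag{32}
$$
The errors refer to an orthonormal frame. These are the required asymptotics, and (28) holds near infinity, locally uniformly in the data.

### C. Regularity and absence of CTCs near extremality

We now complete the proof of Theorem 1, where $p=c$ and $q=\epsilon$. Apply the isometry ${\rm diag}(\epsilon^{-1/2},\epsilon^{1/2})$ in every block of (22). This does not change the metric. Since $x=O(\epsilon)$, the transformed data are analytic at $\epsilon=0$, with values
$$
u_0^i=\sqrt{n_i}\,(c,0),\qquad u_1=0,\qquad u_2^i=\sqrt{n_i}\,(*,1),\qquad W_{ii}=z_i-n_ic^2\left(\tfrac12+j_i\right)E_{12},
$$
where $*$ denotes a constant. Thus $Q_{il}=c^2\sqrt{n_in_l}\,E_{12}$. Because $E_{12}^2=0$, first-order perturbation theory for $R'$ is exact, and
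$$
\Gamma_{ii}=2r_i+n_ic^2(1+2j_iy_i)E_{12},\qquad \Gamma_{il}=c^2\sqrt{n_in_l}\left(1+\frac{r_i-r_l}{z_i-z_l}\right)E_{12}\quad(i\ne l).
$$
It follows that $\det\Gamma=\prod_i4r_i^2$, $\gamma=1$, and
$$
\chi=\begin{pmatrix}-1&0&cf\\0&0&-1\\cf&-1&-H\end{pmatrix},\qquad H=h+\sum_i\frac{\tilde n_i}{r_i}+c^2\left(\tfrac12f^2+g\right),
$$
for some constants $\tilde n_i$.

Here $J^0{}_2=-c\,df$ and $J^1{}_2=d(H-c^2f^2/2)$. Integrating (3) from $\Sigma_N$ gives
$$
\omega^0=-c\sum_in_i(1-y_i),\qquad \omega^1=\sum_i\tilde n_i(1-y_i)+\omega^t/c .
$$
Condition (14) passes to the limit and forces $\tilde n_i=n_i$. Substitution in (1) yields exactly (26), with $H=H_+$.

To check (28) at $\epsilon=0$, put $\Phi=1+c^2f$ and
$$
Z=2c^2h-1+2c^4\sum_i\frac{n_i^2j_i}{r_i^2}\left(y_i+\mathrm i\sqrt{1-y_i^2}\right).
$$
Then $2c^2H_+=\Phi^2+{\rm Re}\,Z$, $2H_-=\Phi^2-{\rm Re}\,Z$ and $2c\,\omega^t/\rho={\rm Im}\,Z$. The triangle inequality gives
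$$
\Phi^2-|Z|\ge c^4\sum_i\frac{n_i^2(1-2|j_i|)}{r_i^2}.
$$
Consequently $2c^2H_+\geq\Phi^2-|Z|>0$, and
$$
-g^{tt}=H_--\frac{(\omega^t)^2}{\rho^2H_+}=\frac{\Phi^4-|Z|^2}{2(\Phi^2+{\rm Re}\,Z)}\ge\frac{\Phi^2-|Z|}2 .
$$
So $D=H_+\prod_i4r_i^2$ and $-r_i^2g^{tt}$ are strictly positive, including at $r_i=0$.

These inequalities persist for small $\epsilon$. Fix a small $d>0$. By (7), $D$ and $DP^{tt}/(1-y_i^2)$ are jointly analytic in $(r_i,y_i,\epsilon)$ on the compact set $0\le r_i\le d$, $|y_i|\le1$. They therefore keep their signs there, and this set contains the part $\sigma_i\le r_i\le d$ of the exterior. A neighborhood of infinity is covered by Section IV B. On the remaining compact region, $D$ and $g^{tt}$ are jointly analytic in $(\rho^2,z,\epsilon)$. This proves (28), and with it Theorem 1. ∎

### D. Regularity and absence of CTCs far from extremality

For Theorem 2 we have $p=c=0$ and $q=1$. At $\epsilon=0$ the metric is $-dt^2$ plus the Gibbons–Hawking metric with potential $h+f$. As above, (28) holds for small $\epsilon$ outside the sets $r_i\le d$.

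Inside these sets the limit is not uniform, because the horizon shrinks. Fix $i$, and write $r=r_i$, $y=y_i$ and $\zeta=\epsilon/r$. We treat $(r,\zeta,y)$ as independent variables, with $\epsilon=r\zeta$. The exterior corresponds to $r\le d$ and $\zeta\le\epsilon/\sigma_i$. By (24), $\epsilon/\sigma_i$ is analytic in $\epsilon$ with a finite positive limit. As $\epsilon\to0$, this region approaches the union of two compact faces, $\zeta=0$ and $r=0$.

By (7), $\Gamma=\bigoplus_l2r_l+\epsilon\,\Xi$, with $\Xi$ analytic in $(r,y,\epsilon)$. The first-order corrections to the $\Pi_l'$ have no diagonal blocks. Hence at $\epsilon=0$ the block $\Xi_{ii}$ is that of the isolated black hole of Section III A.

Divide the two columns of $\Gamma$ belonging to block $i$ by $r$. The result is analytic in $(r,\zeta,y)$ and has determinant $\Delta=r^{-2}\det\Gamma$. At $r=0$ it is block triangular, with diagonal blocks $2+\zeta\Xi_{ii}$ and $2|z_l-z_i|$. In particular, $\Delta|_{r=0}$ is a nonzero polynomial in $(\zeta,y)$.

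Call a function *tame* if it is an analytic function of $(r,\zeta,y)$ divided by a power of $\Delta$. By Cramer's rule and self-adjointness, $r(\Gamma^{-1})_{ii}$ and all the other blocks of $\Gamma^{-1}$ are tame. The same holds for $\bar\Gamma$.

The matrices $\alpha$ and $\bar\alpha$ are block diagonal, and their $i$-th blocks are $r$ times analytic matrices. The two expressions $Y=1-\alpha\Gamma^{-1}=\bar\Gamma^{-1}\bar\alpha$ then show that $Y$ is tame, and block diagonal at $r=0$. On that face $Y_{ii}$ is that of the isolated black hole, while $Y_{ll}=1$ for $l>i$ and $Y_{ll}=0$ for $l<i$.

It follows from (9) and (11) that
$$
rH,\qquad \lambda^{00},\qquad r\lambda^{01}/\sqrt\epsilon,\qquad r\lambda^{11},\qquad \omega^0/\sqrt\epsilon,\qquad \omega^1\tag{33}
$$
are tame. At $r=0$ they equal the same expressions for the isolated black hole at radius $1/\zeta$. The only change is a shift of $\omega^1$ by $2N_i$, which is a redefinition of $\psi$.

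Let $\hat P$ denote $P$ with a factor $\epsilon^{-1/2}$ attached to each index $0$. By (12) and (33), $D/r$ and $\zeta D\hat P/r^2$ are tame. By Lemma 2(i), they are also analytic functions divided by powers of $r$. Since $\Delta$ does not vanish on any open subset of $r=0$, they are analytic.

In particular, the two functions
$$
\frac Dr,\qquad -\frac{DP^{tt}}{r^3(1-y^2)}
$$
are analytic near both faces. On $\zeta=0$ both equal $4r(h+f)\prod_{l\ne i}4r_l^2>0$. On $r=0$ with $\zeta>0$, they are positive multiples of the Myers–Perry quantities $D$ and $-D(r^2-\sigma^2)g^{tt}$, which are positive by (19) and (20). Compactness proves (28) for small $\epsilon$. The same analyticity gives convergence to the prescribed Myers–Perry metric on bounded sets of $r/\epsilon$, up to the horizon.

This argument did not use (15), and it is uniform on compact sets of parameters. Together with (29), it shows that $\xi_i/\kappa_i$, with its $t$ component divided by $\sqrt\epsilon$, is analytic in $\epsilon$ and the parameters. Its limit is given by (21), with the rescaling by $n_i$ described there.

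The three coefficients in (21) are coordinates on the Myers–Perry parameter space. For fixed small $\epsilon$, the $N-1$ separations and the $3N$ quantities $(\kappa_i,\Omega_{\psi i},\Omega_{\phi i})$ are therefore local coordinates on our data. The $N-1$ independent balance equations leave $3N$ physical parameters. This completes the proof of Theorem 2. ∎

## V. Non-extremal Myers–Perry black hole binary

Take $N=2$, $n_1=n_2=1$ and $h=0$. The axes have directions
$$
\ell_0=\partial_\phi-4\partial_\psi,\qquad \ell_1=\partial_\phi-2\partial_\psi,\qquad \ell_2=\partial_\phi .
$$
This is the Eguchi–Hanson rod structure with an $S^3$ horizon at each turning point. The middle rod is a bubble joining the two horizons.

An isolated black hole (19) has mass $M=3\pi m^2/2G$ and angular momentum $J=\frac23Ma_-$ along $\partial_\psi$. In these variables, $F_1=0$ reads
$$
\frac{J_1^2}{M_1}+\frac{J_2^2}{M_2}=\frac{2G}{27\pi}\left(M_1^2+6M_1M_2+M_2^2\right).\tag{34}
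$$
This is the balance condition in the limit of large separation. At this order it involves neither the separation nor the spins $a_{+i}$.

Equation (34) forces some $J_i\ne0$, so $dF_1\neq0$ and Theorem 2 applies to each of its non-extremal solutions. In the form $s_1+s_2=\frac34(\mu_1-\mu_2)^2$, with $0<s_i\le\mu_i^2$, it is solvable for every mass ratio other than one. Equal masses require $s_1=s_2=0$. Both black holes are then extremal, as in Ref. [14].

The binary can also be in thermal equilibrium. For $T\geq0$, require that both horizons satisfy
$$
\xi_i/\kappa_i=\sqrt\epsilon\,\partial_t+T\,\partial_\phi.\tag{35}
$$
By (21), the solution at $\epsilon=0$ is
$$
\tan\vartheta_{+1}=\tan\vartheta_{+2}=\tan\vartheta_{-2}=T,\qquad \tan\vartheta_{-1}=3T,\qquad m_i^{-1}=\sec\vartheta_{-i}+\sec\vartheta_{+i}.
$$
By Section IV D, it continues to an exact solution of (35) for small $\epsilon$, continuously in $T$ on any compact interval. Along the limiting curve,
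$$
\frac{(z_2-z_1)^2F_1}{m_2^4}=\frac{(m_1/m_2)^4}{1+9T^2}+\frac1{1+T^2}-\frac34\left(1-\frac{m_1^2}{m_2^2}\right)^2 .
$$
This equals $2$ at $T=0$. As $T\to\infty$, we have $m_1/m_2\to1/2$ and it tends to $-27/64$.

By (25), the exact $\ln\gamma$ on the bubble changes sign on a fixed interval of $T$ for all small $\epsilon$. At a zero we obtain a regular binary whose two horizons are generated by the same Killing vector and have the same surface gravity.

## VI. Summary and Discussion

We have shown that the multi-centered Myers–Perry equilibria of Ref. [14] do not depend on extremality or on equality of the masses. Every collinear extremal configuration is a limit of regular solutions with positive temperature at each horizon. At large separation there are $3N$-parameter families, which can lie far from extremality, and their balance is governed by (25). Among the binaries, some have equal temperatures and equal angular velocities.

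For $h>0$ the solutions have a 4D interpretation. The circle generated by $\partial_\psi$ acts freely, and it is spacelike because it is tangent to the constant-$t$ slices and to the bifurcation surfaces. Reduction along it gives $N$ non-extremal black holes in asymptotically flat Einstein–Maxwell–dilaton theory with Kaluza–Klein coupling, with magnetic charges proportional to $n_i$ and no struts. The Einstein–Maxwell non-existence theorem [2] therefore has no analogue in this theory, for any $N\geq2$.

Our results have three limitations. The constants in (9) are obtained as convergent power series, and we have not estimated how large $\epsilon$ can be. The centers are collinear, whereas the extremal centers of Ref. [14] can be placed anywhere in $\mathbb R^3$. Finally, spatial infinity is $L(N_0;1)$ with $N_0\ge N$, so the existence of several balanced $S^3$ horizons in an asymptotically flat 5D vacuum is not decided here.
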